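\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\grg}{\mathfrak{g}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\vt}{\vartheta}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}
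\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Equivariant APS index for large Killing fields]{The delocalized equivariant APS index formula for large Killing fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J20; Secondary 58J28, 58J35}

\begin{abstract}
The Kirillov formula for the equivariant Atiyah-Patodi-Singer index is known for sufficiently small elements $X$ of the Lie algebra. We remove the smallness assumption. No product structure near the boundary is required, and the Killing field may have zeros there. We prove that the integral defining Goette's infinitesimal eta invariant converges whenever an explicit isoperimetric seminorm of $X$ is less than one, and that this constant is optimal in every dimension. For arbitrary $X$ we continue the invariant analytically by rotating the contour of integration. The index formula then holds for every $X$ at which its characteristic forms are defined, and as a limit for all other $X$. A flat example shows that the continuation cannot be avoided.
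\end{abstract}

\maketitle

\section{Introduction}

Atiyah, Patodi and Singer \cite{aps} expressed the index of a Dirac operator on a compact manifold $M$ with boundary $N$ through a characteristic integral over $M$ and the $\eta$-invariant of $N$. Their geometry is a product near $N$. Grubb \cite{grb} and Gilkey \cite{gil} dropped this requirement, at the cost of a further integral over $N$. When a compact Lie group $G$ acts, the index is a virtual character, and Donnelly \cite{don} gave a fixed point formula for it.

On a closed manifold this character is also given, at $e^{-X}$ with $X$ in the Lie algebra $\grg$, by the Kirillov formula of Berline and Vergne \cite{bv}, for which Bismut \cite{bis} found a heat equation proof. Goette \cite{goe} extended that formula to manifolds with a product collar. Its boundary term is the infinitesimal eta invariant $\eta_X$, which he defined as a formal power series. Braverman and Maschler \cite{bm} treated the non-product case, for small $X$ whose Killing field has no zeros on $N$.

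The strongest results on $\eta_X$ known to us are due to Liu and Ma \cite{lm}, who build on the analysis of Bismut and Goette \cite{bg}. They proved that the integral defining $\eta_X$ converges for $X$ in an unspecified neighborhood of zero, as conjectured in \cite{goe2}. They also obtained the index formula in the product case for small multiples of any $X$, with no condition on zeros. Their recent work \cite{lm3} keeps the smallness assumption.

The purpose of this paper is to find out what happens when $X$ is not small. There are three main results. First, let $\vt_X$ be the one-form on $N$ dual to the Killing field, and set
\begin{equation}\label{E:norm}
	\|X\|_N\ :=\ \sup_\gamma\ \frac{1}{\ell(\gamma)^2}\,\Big|\oint_\gamma\vt_X\Big|,
\end{equation}
where $\gamma$ runs over the non-constant piecewise smooth loops in $N$ and $\ell(\gamma)$ is the length. We prove that Goette's integral converges, and is holomorphic, on the whole tube $\|\Re Z\|_N<1$ in $\grg_\CC$ (Theorem~\ref{T:tube}). Second, for every $X\in\grg$ the function $z\mapsto\eta_{zX}$ extends holomorphically to all non-real $z$, where it is given by a convergent heat integral. Its real singularities can only come from closed orbits and from poles of the equivariant $\hat A$-form (Theorems~\ref{T:contour} and \ref{T:singular}). Third, the formula of \cite{bm} holds for every $X\in\grg$ at which its characteristic forms are defined, and as a limit for the remaining $X$ (Theorem~\ref{T:main}).

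The constant $1$ in the first result is optimal in every dimension. One might hope that Goette's integral converges as long as the other terms of the index formula stay finite. This is false. In Proposition~\ref{P:torus} those terms are entire functions of $X$, and yet the integral diverges for almost every $X$ with $\|X\|_N>1$. We do not prove that on every manifold some Dirac bundle attains this threshold.

Section~\ref{S:setting} fixes notation and states the results that we quote. In Section~\ref{S:heat} we bound the integrand of $\eta_Z$ by a negative power of the time throughout the tube. This uses exponential weights, as in the method of Davies \cite{dav}, with a weight adapted to \eqref{E:norm}. In Section~\ref{S:eta} we show that such a crude bound is enough to carry the cancellations of local index theory from small $X$ to the whole tube, and then to complex time. The index formula is proved in Section~\ref{S:index}, and Section~\ref{S:examples} contains the examples. A parametrix construction is postponed to the appendix.

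\section{The equivariant APS index and the eta invariants}\label{S:setting}

In this section we introduce the terms of the index formula, using the conventions of \cite{bgv}.

Let $(M,g)$ be a compact oriented Riemannian manifold of even dimension $n$, with boundary $N$ of dimension $m=n-1$. A compact Lie group $G$ acts on $M$ by orientation-preserving isometries. For $X\in\grg$ put $X_M(x)=\frac{d}{ds}\big|_{s=0}e^{-sX}x$ and $X_N=X_M|_N$, and let $\calL_X$ be the infinitesimal action on sections of an equivariant bundle. Objects that are linear in $X$ are extended complex linearly to $Z\in\grg_\CC$.

\subsection{The boundary value problem}
Let $(\E=\E^+\oplus\E^-,c_M,\n^\E)$ be a $G$-equivariant Dirac bundle on $M$, with Dirac operator $D$. If $\nu$ is the inward unit normal, then $E:=\E^+|_N$ is a Clifford module over $N$ under $c(v):=-c_M(\nu)c_M(v)$. Choose any invariant Hermitian Clifford connection $\n^E$ on $E$ and put
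\[
	A\ :=\ \sum_{j=1}^m c(e_j)\,\n^E_{e_j},
\]
where $\{e_j\}$ is an orthonormal frame of $TN$. These are the \emph{admissible boundary operators} of \cite{bm}.

Restrict $D^+$ to the sections whose boundary values are orthogonal to the eigensections of $A$ with non-negative eigenvalues. This operator is Fredholm, and we write $\ind_{e^{-Z}}(D,A)$ for the character of its index at $e^{-Z}$. Both this character and $h_{e^{-Z}}(A):=\Tr\big(e^{-\calL_Z}|_{\ker A}\big)$ are entire functions of $Z\in\grg_\CC$.

\subsection{The characteristic forms}\label{SS:forms}
The equivariant curvature of $TM$ is $R_\grg(Z)=R+\mu(Z)$, where $\mu(Z)=-\n Z_M$ is the moment. On complex antisymmetric matrices the function
\[
	j(a)\ :=\ {\det}^{1/2}\,\frac{\sinh(a/2)}{a/2}\ =\ \prod_{k=1}^\infty\det\Big(1+\frac{ia}{2\pi k}\Big)
\]
is entire. It vanishes exactly when $a$ has an eigenvalue in $2\pi i\ZZ\setminus\{0\}$. Hence the form $\hat A_\grg(Z):=j(R_\grg(Z))^{-1}$ is defined, and is holomorphic in $Z$, as long as the moment has no such eigenvalue. The equivariant relative Chern form $\ch_\grg(\E/\mathcal S)(Z)$ is entire. We set
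\[
	\alpha(Z)\ :=\ \hat A_\grg(Z)\wedge\ch_\grg(\E/\mathcal S)(Z),
\]
and denote by $\alpha^N(Z)$ the corresponding form of the Dirac bundle $E\to N$.

\subsection{The eta invariants}
For $W\in\grg_\CC$ write $c(W)=c(W_N)$ and
\[
	Q_W\ :=\ A-c(W)/4,\qquad H_W\ :=\ \big(A+c(W)/4\big)^2+\calL_W.
\]
The operator $H_W$ is the Bismut Laplacian. For $\Re t>0$ put
\[
	\kappa(t,Z)\ :=\ \frac1{\sqrt{\pi t}}\,\Tr\big(Q_{Z/t}\,e^{-tH_{Z/t}}\big).
\]
Goette's \emph{infinitesimal eta invariant} is
\begin{equation}\label{E:eta}
	\eta_Z(A)\ :=\ \int_0^\infty\kappa(t,Z)\,dt.
\end{equation}
Donnelly's equivariant eta invariant at $e^{-X}\in G$ is denoted by $\eta_{e^{-X}}(A)$.

\subsection{Known results near the origin}
Parts (a)--(c) of the next theorem do not require $N$ to be a boundary.

\begin{Theorem}[Liu and Ma \cite{lm}]\label{T:LM}
\
\begin{enumerate}
\item[(a)] The integral \eqref{E:eta} converges on a neighborhood of $0$ in $\grg$.
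\item[(b)] Fix $X\in\grg$. For small real $s\ne0$ the difference $\eta_{sX}(A)-\eta_{e^{-sX}}(A)$ equals
\begin{equation}\label{E:defect}
	\mathcal M(s)\ :=\ \sum_{k=0}^{(m-1)/2}\frac{C_k}{s^{k+1}}
	\int_{\{X_N\neq0\}}\frac{\vt_X\wedge(d\vt_X)^k}{|X_N|^{2k+2}}\wedge\alpha^N(sX),
\end{equation}
where the constants $C_k$ depend only on $k$ and $m$.
\item[(c)] Fix $X\in\grg$ and $s_0\in\RR$. On a punctured neighborhood of $s_0$, the function $(s-s_0)^{n/2}\eta_{e^{-sX}}(A)$ agrees with a function that is real analytic at $s_0$. If $e^{-s_0X}$ fixes only the zeros of $X_N$, then $\eta_{e^{-sX}}(A)$ itself is real analytic at $s_0$.
\item[(d)] Suppose that all structures are products near $N$, with $D^+=c_M(\nu)(\p_u+A)$ for the inward normal coordinate $u$. Fix $X\in\grg$. For small real $s$,
\[
	\ind_{e^{-sX}}(D,A)\ =\ (2\pi i)^{-n/2}\int_M\alpha(sX)\ -\ \frac{\eta_{sX}(A)+h_{e^{-sX}}(A)}2.
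\]
\end{enumerate}
\end{Theorem}

These statements are Theorems 0.1 and 0.2 and Remark 0.4 of \cite{lm}, over a one-point base and with $K=-X$. For (c) the two theorems are applied at the group element $e^{-s_0X}$. Their defect term is an integral over the fixed point set and contains the factor $\vt_X$, so it vanishes in the second case of (c). The singular forms in \eqref{E:defect} are integrable by \cite[\S2.1]{goe2}. If the Clifford volume element does not act with the sign used in \cite{lm}, one splits the bundle into two parallel summands and reverses the orientation for one of them.

\section{The heat kernel of the Bismut Laplacian}\label{S:heat}

In this section and the next, $N$ is any closed oriented Riemannian $G$-manifold of odd dimension $m=n-1$, and $A$ is the Dirac operator of an equivariant Dirac bundle $E$. Our goal here is to estimate $\kappa(t,Z)$. Only the Lie algebra is involved, so in this section we may assume that $N$ is connected. All constants are uniform for $Z$ in a bounded subset of $\grg_\CC$.

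\subsection{The isoperimetric seminorm}
The supremum \eqref{E:norm} is finite. For long loops this follows from $|\oint_\gamma\vt_X|\le\ell(\gamma)\sup|X_N|$. On a short loop, $\vt_X$ differs by $O(\ell(\gamma))$ from a form with constant coefficients in normal coordinates, and that form is exact. Thus $\|\cdot\|_N$ is a seminorm on $\grg$, and
\[
	\mathcal T\ :=\ \{X+iY:\ X,Y\in\grg,\ \|X\|_N<1\}
\]
is an open convex subset of $\grg_\CC$.

\subsection{The Lichnerowicz formula}
Write $A^2=(\n^E)^*\n^E+V$. We have $\calL_W=\n^E_{W_N}+\mu^E(W)$, where $\mu^E$ is the moment of $\n^E$, and
\[
	Ac(W)+c(W)A\ =\ -2\n^E_{W_N}+\sum_jc(e_j)\,c(\n_{e_j}W_N).
\]
Since Killing fields are divergence free, this gives Bismut's formula
\begin{equation}\label{E:Lich}
	H_W\ =\ -\tr\big(\n^E-\vt_W/4\big)^2+V+U(W).
\end{equation}
Here $U(W)=\mu^E(W)+\frac14\sum_jc(e_j)c(\n_{e_j}W_N)$ is a bundle map which is linear in $W$. The formal adjoint of $H_W$ is $H_{-\overline W}$.

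\subsection{Large time}
No restriction on $Z$ is needed at $t=\infty$.

\begin{Lemma}\label{L:large}
The function $\kappa$ is holomorphic on $\{\Re t>0\}\times\grg_\CC$, and $|\kappa(t,Z)|\le C(\Re t)^{-3/2}$ for $\Re t\ge1$.
\end{Lemma}

\begin{proof}
Let $\HH^k$ be the Sobolev spaces, with norms defined by $1+A^2$. Write $tH_{Z/t}=tA^2+B$. For $\Re t\ge1$ the first order operator $B:\HH^{k+1}\to\HH^k$ is uniformly bounded. For $0<s\le1$ the operator $e^{-stA^2}$ is a contraction on $\HH^k$, and has norm at most $Cs^{-1/2}$ from $\HH^k$ to $\HH^{k+1}$.

The $p$-th term of the Volterra series of $T(s):=e^{-s(tA^2+B)}$ therefore has norm at most $C^ps^{p/2}/\Gamma(\frac p2+1)$ on $\HH^k$, and at most $C^{p+1}s^{(p-1)/2}/\Gamma(\frac{p+1}2)$ from $\HH^k$ to $\HH^{k+1}$. So $T(s)$ is uniformly bounded on $\HH^k$. By the semigroup property, $T(1/2):\HH^0\to\HH^k$ is uniformly bounded for each $k$. In particular $T(1/2):\HH^0\to\HH^2$ has uniformly bounded trace norm. The same series converges locally uniformly for $\Re t>0$, which proves holomorphy.

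Let $\lambda$ be the least positive eigenvalue of $A^2$. Then $Ae^{-stA^2}:\HH^1\to\HH^0$ has norm at most $e^{-s\lambda\Re t}$. By Duhamel's formula,
\[
	AT(1/2)\ =\ Ae^{-tA^2/2}-\int_0^{1/2}Ae^{-stA^2}\,B\,T(1/2-s)\,ds,
\]
so this operator has norm $O(1/\Re t)$ from $\HH^2$ to $\HH^0$. Hence $\Tr(AT(1))=O(1/\Re t)$. The term $\Tr(c(Z)T(1))/4t$ satisfies the same bound.
\end{proof}

\subsection{The weight function}
Fix $X\in\grg$, a point $y\in N$, and $\Lambda>0$ with $|X_N|\le\Lambda$. Let $r(x)$ be the distance from $x$ to $y$. Put $\phi(0,x)=\Lambda r(x)$ and, for $0<s\le1$,
\begin{equation}\label{E:phi}
	\phi(s,x)\ :=\ \inf_\gamma\Big\{\Lambda\,r(\gamma(0))+\frac{\ell(\gamma)^2}{4s}-\frac14\int_\gamma\vt_X\Big\},
\end{equation}
where $\gamma:[0,1]\to N$ runs over the piecewise smooth paths ending at $x$. This is a value function of Lax--Oleinik type. The seminorm \eqref{E:norm} enters through part (iii) of the next lemma.

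\begin{Lemma}\label{L:weight}
\
\begin{enumerate}
\item[(i)] The function $\phi$ is Lipschitz, with constant $3\Lambda$ in $x$ and $7\Lambda^2$ in $s$.
\item[(ii)] Almost everywhere, $\p_s\phi+|d\phi+\vt_X/4|^2\le0$.
\item[(iii)] If $\|X\|_N\le1$, then $\phi(1,y)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The constant path gives $\phi\le\Lambda r$. For a path of length $\ell$ the expression in braces is at least $\Lambda r(x)+\ell^2/4s-5\Lambda\ell/4$. Hence $\phi\ge\Lambda r-2\Lambda^2s$, and only paths with $\ell\le5\Lambda s$ need be considered. Appending a geodesic of length $\epsilon$ to such a path raises the expression by at most $3\Lambda\epsilon+\epsilon^2/4s$. Replacing $s$ by $s'<s$ raises it by at most $7\Lambda^2(s-s')s/s'$, and $\phi$ is non-increasing in $s$. The claim follows by subdividing geodesics and time intervals.

(ii) Let $\phi$ be differentiable at $(s,x)$, with $0<s<1$, and let $v\in T_xN$. Append to a path the geodesic from $x$ to $\exp_x(\epsilon v)$, and use the inequality $(\ell+\epsilon|v|)^2/(s+\epsilon)\le\ell^2/s+\epsilon|v|^2$. As $\epsilon\to0$ we get
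\[
	\p_s\phi+d\phi(v)\ \le\ |v|^2/4-\vt_X(v)/4.
\]
Now take $v$ dual to $2(d\phi+\vt_X/4)$.

(iii) Let $\gamma$ end at $y$, and put $\ell=\ell(\gamma)$ and $\delta=r(\gamma(0))\le\ell$. If $\ell\ge\Lambda$, then $\int_\gamma\vt_X\le\ell^2$. If $\ell<\Lambda$, we close $\gamma$ by a minimal geodesic and obtain
\[
	\int_\gamma\vt_X\ \le\ (\ell+\delta)^2+\Lambda\delta\ \le\ \ell^2+4\Lambda\delta.
\]
In both cases the expression in \eqref{E:phi} is non-negative at $s=1$. It is zero for the constant path.
\end{proof}

\subsection{A weighted estimate}
Let $Z=X+iY$ and $0<t\le1$. For $0\le\tau\le t$ set
\[
	\omega(\tau,x)\ :=\ \exp\big(\phi(\tau/t,x)/t\big).
\]

\begin{Lemma}\label{L:energy}
If $v$ is a smooth solution of $(\p_\tau+H_{Z/t})v=0$ and $0\le\tau_1\le\tau_2\le t$, then
$\|\omega v(\tau_2)\|_{L^2}\le C\,\|\omega v(\tau_1)\|_{L^2}$, with $C$ independent of $t$ and $y$.
\end{Lemma}

\begin{proof}
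The connection $\n'=\n^E-i\vt_Y/4t$ is unitary. Put $w=\omega v$ and $\sigma=d\phi+\vt_X/4$. By \eqref{E:Lich} and integration by parts,
\begin{align*}
	\Re\,\langle H_{Z/t}v,\omega^2v\rangle
	\ &\ge\ \Re\,\big\langle(\n'-\sigma/t)w,(\n'+\sigma/t)w\big\rangle-\frac Ct\|w\|^2\\
	&=\ \|\n'w\|^2-\frac1{t^2}\int_N|\sigma|^2|w|^2-\frac Ct\|w\|^2.
\end{align*}
By Lemma~\ref{L:weight}(ii), for almost every $\tau$,
\[
	\frac12\frac d{d\tau}\|w\|^2\ \le\ \frac1{t^2}\int_N\big(\p_s\phi+|\sigma|^2\big)|w|^2+\frac Ct\|w\|^2\ \le\ \frac Ct\|w\|^2.
\]
Since $\tau_2-\tau_1\le t$, Gronwall's inequality gives the result.
\end{proof}

\subsection{A polynomial bound in the tube}
Let $t$ be small, and let $B_t$ be the ball of radius $t$ about $y$. Rescale normal coordinates by $1/t$ and time by $1/t^2$. Then $t^2(\p_\tau+H_{Z/t})$ becomes a uniformly parabolic system on the unit ball. Its principal part is scalar and its coefficients are bounded in $C^\infty$. The interior estimates for such systems \cite{lsu} give, for any smooth $v$,
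\begin{equation}\label{E:interior}
	|v(\tau,y)|+t\,|Q_{Z/t}v(\tau,y)|\ \le\
	Ct^{-m/2}\sup_{I}\|v\|_{L^2(B_t)}+Ct^2\sup_{I\times B_t}|(\p_\tau+H_{Z/t})v|,
\end{equation}
where $I=[\tau-t^2/2,\tau]$. If $\|X\|_N\le1$, parts (i) and (iii) of Lemma~\ref{L:weight} show that
\begin{equation}\label{E:omega}
	C^{-1}\le\omega\le C\qquad\text{on }\{0\}\times B_t\text{ and on }[t-t^2,t]\times B_t.
\end{equation}

\begin{Proposition}\label{P:poly}
If $\|\Re Z\|_N\le1$ and $0<t\le1$, then
\[
	\big|\Tr e^{-tH_{Z/t}}\big|+t\,\big|\Tr\big(Q_{Z/t}e^{-tH_{Z/t}}\big)\big|\ \le\ Ct^{-m}.
\]
\end{Proposition}

\begin{proof}
By continuity we may assume that $t$ is small. Let $K(\tau,x,x')$ be the kernel of either $e^{-\tau H_{Z/t}}$ or $tQ_{Z/t}e^{-\tau H_{Z/t}}$, and let $f$ be a smooth section supported in $B_t$. Lemma~\ref{L:energy} and \eqref{E:omega} give
\[
	\|e^{-\tau H_{Z/t}}f\|_{L^2(B_t)}\ \le\ C\|f\|_{L^2},\qquad t-t^2\le\tau\le t.
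\]
By \eqref{E:interior} and duality,
\[
	\|K(\tau,y,\cdot)\|_{L^2(B_t)}\ \le\ Ct^{-m/2},\qquad t-t^2/2\le\tau\le t.
\]
For $e\in E_y$ the section $K(\tau,y,\cdot)^*e$ solves the heat equation of the adjoint operator $H_{-\overline Z/t}$. A second application of \eqref{E:interior} gives $|K(t,y,y)|\le Ct^{-m}$. It remains to integrate over $y$.
\end{proof}

\subsection{The expansion for small Killing fields}
Near the origin we need an expansion to all orders.

\begin{Proposition}\label{P:expansion}
There is a closed ball about $0$ in $\grg$ on which
\[
	\kappa(t,X)\ \sim\ \sum_{k\ge0}\kappa_k(X)\,t^k,\qquad t\to0^+,
\]
uniformly in $X$.
\end{Proposition}

The proof is given in the appendix.

\section{Convergence and continuation of the eta invariant}\label{S:eta}

In this section we combine Propositions~\ref{P:poly} and \ref{P:expansion} by an argument from complex analysis.

\subsection{Propagation of asymptotic expansions}
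For a family of functions $f=(f_t)_{0<t\le1}$ put $(\Delta_kf)_t=f_t-2^kf_{t/2}$ and $\Pi_J=\Delta_{J-1}\cdots\Delta_0$. The operators $\Delta_k$ commute, and $\Delta_k$ annihilates $t^k$.

\begin{Definition}
The family $f$ is \emph{tame} on a set if $(\Pi_Jf)_t=O(t^{J-1/2})$ uniformly on that set, for every $J\ge1$.
\end{Definition}

A family with a uniform asymptotic expansion in the powers $1,t,t^2,\dots$ is tame.

\begin{Lemma}\label{L:propagation}
Let $\Omega\subset\CC^q$ be open and connected, and let $B\subset\Omega$ be a closed ball of $\RR^q$ with positive radius. Let $f_t$, $0<t\le1$, be holomorphic functions on $\Omega$. Assume that on each compact set $|f_t|\le Ct^{-p}$ for some $C,p>0$. If $f$ is tame on $B$, then $f$ is tame and uniformly bounded on every compact set $K\subset\Omega$.
\end{Lemma}

\begin{proof}
There are a compact set $K'\subset\Omega$ and $\theta\in(0,1)$ such that every holomorphic function $F$ on $\Omega$ satisfies
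\begin{equation}\label{E:two}
	\sup_K|F|\ \le\ \big(\sup_B|F|\big)^\theta\,\big(\sup_{K'}|F|\big)^{1-\theta}.
\end{equation}
To see this, apply the two-constants theorem \cite[\S4.3]{ran} on a small half-disc to $\zeta\mapsto F(x+\zeta v)$, with $x$ and $v$ real. This proves \eqref{E:two} when $K$ is a small complex ball about the center of $B$. The three-circles theorem along finite chains of balls gives the general case.

Fix $J_0\ge1$ and put $a=J_0-1/2$. By \eqref{E:two}, on $K$ we have $\Pi_Jf=O(t^{\theta(J-1/2)-p})$, where $\theta$ and $p$ do not depend on $J$. Thus $\Pi_Jf=O(t^a)$ on $K$ for some $J>J_0$.

Suppose that $k\ge J_0$ and that $\Pi_{k+1}f=\Delta_k\Pi_kf$ is $O(t^a)$ on $K$. Then $b(t):=t^{-a}\sup_K|(\Pi_kf)_t|$ satisfies
\[
	b(t/2)\ \le\ 2^{a-k}\big(b(t)+C\big).
\]
As $a<k$ and $b$ is bounded on $[1/2,1]$, it is bounded on $(0,1]$. Descending from $k=J-1$ to $k=J_0$, we obtain $\Pi_{J_0}f=O(t^a)$. So $f$ is tame on $K$.

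In particular $f_t-f_{t/2}=O(t^{1/2})$ on $K$. Summing a geometric series shows that $f$ is bounded there.
\end{proof}

\subsection{Convergence in the tube}

\begin{Theorem}\label{T:tube}
The integral \eqref{E:eta} converges absolutely and locally uniformly on $\mathcal T=\{Z\in\grg_\CC:\|\Re Z\|_N<1\}$, and $\eta_Z(A)$ is holomorphic there. Moreover, the family $\kappa(t,\cdot)$, $0<t\le1$, is tame and bounded on compact subsets of $\mathcal T$.
\end{Theorem}

\begin{proof}
By Propositions~\ref{P:poly} and \ref{P:expansion}, Lemma~\ref{L:propagation} applies to $f_t=\kappa(t,\cdot)$ on $\Omega=\mathcal T$. This controls the integral over $(0,1]$, and Lemma~\ref{L:large} controls the rest.
\end{proof}

\subsection{Rotation of the contour}
For $z\in\CC\setminus\RR$ let $\Gamma_z$ be the ray $\{t:\ \Re t>0,\ z/t\in i\RR\}$, oriented away from the origin. For $X\in\grg$ and $t\in\Gamma_z$ the operator $H_{zX/t}$ is self-adjoint.

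\begin{Theorem}\label{T:contour}
For every $X\in\grg$ and every $z\in\CC\setminus\RR$ the integral
\begin{equation}\label{E:contour}
	\eta_{zX}(A)\ :=\ \int_{\Gamma_z}\kappa(t,zX)\,dt
\end{equation}
converges absolutely. It is holomorphic in $z$, and it agrees with \eqref{E:eta} whenever $zX\in\mathcal T$.
\end{Theorem}

\begin{proof}
Replacing $(z,X)$ by $(-z,-X)$ if necessary, we write $z=iu$ with $\Re u>0$. The integral becomes $\int_0^\infty f_h(u)\,dh$, where
\[
	f_h(u)\ =\ u\,\kappa(uh,iuX)\ =\ \sqrt{\frac u{\pi h}}\ \Tr\big(Q_{iX/h}\,e^{-uP_h}\big),
	\qquad P_h:=hH_{iX/h}.
\]
Let $0<h\le1$. By Theorem~\ref{T:tube}, the family $f_h$ is tame on the real interval $1/2\le u\le1$.

Next we prove a polynomial bound. In terms of the unitary connection $\n'=\n^E-i\vt_X/4h$ we have $Q_{iX/h}=\sum c(e_j)\n'_{e_j}$ and $P_h=h\n'^*\n'+hV+U(iX)$. Thus $P_h$ is self-adjoint and $P_h\ge-C$. A unit eigensection $w$ with eigenvalue $\lambda$ satisfies $\|Q_{iX/h}w\|^2\le m(\lambda+C)/h$. If $u$ stays in a compact subset of $\{\Re u\ge2a\}$, where $0<a\le1$, it follows that
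\[
	|f_h(u)|\ \le\ \frac Ch\sum_\lambda(\lambda+C)^{1/2}e^{-\lambda\Re u}
	\ \le\ \frac{C'}h\,\Tr e^{-aP_h}\ \le\ C''h^{-m-1}.
\]
The last step is Proposition~\ref{P:poly} with $t=ah$ and $Z=iaX$.

By Lemma~\ref{L:propagation}, $f_h$ is bounded on compact subsets of $\{\Re u>0\}$. Together with Lemma~\ref{L:large}, this proves convergence and holomorphy. For real $u$ the ray $\Gamma_z$ is the positive axis, so the last assertion follows from the identity theorem.
\end{proof}

\subsection{The singularities on the real axis}
Let $\Per(X)$ be the set of $s\in\RR\setminus\{0\}$ such that $e^{-sX}$ fixes a point of $N$ at which $X_N\ne0$. Let $\Res(X)$ be the set of $s\in\RR$ such that $s\n X_N$ has an eigenvalue in $2\pi i\ZZ\setminus\{0\}$ somewhere on $N$. The second set is closed. The first is closed and discrete, because the torus generated by $X$ has only finitely many isotropy groups on $N$.

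\begin{Theorem}\label{T:singular}
Let $X\in\grg$.
\begin{enumerate}
\item[(i)] The function $z\mapsto\eta_{zX}(A)$ extends meromorphically to $\CC\setminus\Res(X)$. Its poles lie in $\Per(X)$ and have order at most $n/2$.
\item[(ii)] Its Taylor series at $0$ has radius of convergence at least
\[
	\min\Big\{\,\frac{2\pi}{\sup_N|\n X_N|},\ T_{\min}\Big\}.
\]
Here $|\cdot|$ is the operator norm, and $T_{\min}\in(0,\infty]$ is the least period of a non-constant closed orbit of $X_N$.
\item[(iii)] For real $s\notin\Per(X)\cup\{0\}$, Donnelly's invariant $\eta_{e^{-sX}}(A)$ agrees with a meromorphic function on $\CC$ whose poles lie in $\Per(X)\cup\{0\}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Theorem~\ref{T:LM}(c), a function $\mathcal D$ as in (iii) exists on a neighborhood $\mathcal O$ of $\RR$, and its poles have order at most $n/2$. We take $\mathcal O$ to be a union of discs with real centers. Then its intersections with the upper and lower half-planes are connected.

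By Subsection~\ref{SS:forms} and the integrability of the singular forms, \eqref{E:defect} defines a holomorphic function $\mathcal M$ on $\CC\setminus(\Res(X)\cup\{0\})$. By Theorems~\ref{T:tube} and \ref{T:contour}, $\eta_{zX}(A)$ is holomorphic near $0$ and off the real axis. Theorem~\ref{T:LM}(b) and the identity theorem now give
\[
	\eta_{zX}(A)\ =\ \mathcal D(z)+\mathcal M(z),\qquad z\in\mathcal O\setminus\RR.
\]
This identity continues $\eta_{zX}(A)$ across the real axis, proving (i) and hence (ii). It also continues $\mathcal D$ to both half-planes, proving (iii).
\end{proof}

\begin{Remark}
For spin$^c$ Dirac operators, part (iii) overlaps with the localization formulas of Liu and Ma \cite{lm2,lm3}. These express Donnelly's invariant through rational functions on a torus.
\end{Remark}

\section{The equivariant index formula on the whole Lie algebra}\label{S:index}

We return to $N=\p M$. Nothing is assumed to be a product near the boundary.

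\subsection{The transgression form}
The bundle $TM|_N=TN\oplus\RR\nu$ carries two metric connections. The connection $\n^1$ is the restriction of the Levi-Civita connection of $M$. The connection $\n^0$ is the sum of the Levi-Civita connection of $N$ and the trivial one.

Likewise, $\E|_N=E\oplus c_M(\nu)E$ carries the restriction $\n^{\E,1}$ of $\n^\E$, and the extension $\n^{\E,0}$ of $\n^E$ for which $c_M(\nu)$ is parallel. For $k=0,1$, the connection $\n^{\E,k}$ is a Clifford connection with respect to $\n^k$.

Pull both bundles back to $[0,1]\times N$, and interpolate linearly between the two connections in the variable $\lambda\in[0,1]$. Let $\tilde\alpha(Z)$ be the product of the resulting equivariant $\hat A$-form and relative Chern form. The \emph{transgression form} is
\[
	T\alpha(Z)\ :=\ \int_0^1\iota_{\p_\lambda}\tilde\alpha(Z)\,d\lambda.
\]
If $\pi_N:TM|_N\to TN$ is the orthogonal projection, the moment of the interpolated connection on $TM|_N$ is
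\[
	\mu_\lambda(Z)\ =\ (1-\lambda)\,\pi_N\,\mu(Z)\,\pi_N+\lambda\,\mu(Z).
\]

\subsection{The domain of the characteristic forms}

\begin{Definition}
An element $Z\in\grg_\CC$ is \emph{non-resonant} if neither $\mu(Z)$ on $M$ nor $\mu_\lambda(Z)$ on $[0,1]\times N$ has an eigenvalue in $2\pi i\ZZ\setminus\{0\}$.
\end{Definition}

This says precisely that the $\hat A$-forms in $\alpha(Z)$ and $T\alpha(Z)$ are defined. Both forms are holomorphic on the open set of non-resonant elements.

For $X\in\grg$ the moments are real and antisymmetric, which has two consequences. First, $zX$ is non-resonant for every $z\notin\RR$. Second, $X+iY$ is non-resonant if $\sup_M|\n X_M|<2\pi$, because that supremum bounds the imaginary parts of all the eigenvalues in question.

\subsection{The index theorem}
We can now state the main result.

\begin{Theorem}\label{T:main}
Let $M$ be a compact oriented Riemannian manifold of even dimension $n$ with boundary $N$, on which a compact Lie group $G$ acts by orientation-preserving isometries. Let $D$ be the Dirac operator of a $G$-equivariant Dirac bundle, and let $A$ be an admissible boundary operator. Then
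\begin{equation}\label{E:main}
	\ind_{e^{-Z}}(D,A)\ =\ (2\pi i)^{-n/2}\Big[\int_M\alpha(Z)-\int_NT\alpha(Z)\Big]
	-\frac{\eta_Z(A)+h_{e^{-Z}}(A)}2
\end{equation}
holds in each of the following cases.
\begin{enumerate}
\item[(i)] $Z=X+iY$, where $X,Y\in\grg$, $\|X\|_N<1$ and $\sup_M|\n X_M|<2\pi$. Here $\eta_Z(A)$ is the absolutely convergent integral \eqref{E:eta}.
\item[(ii)] $Z=zX$, where $X\in\grg$ is arbitrary and $z\in\CC\setminus\RR$. Here $\eta_Z(A)$ is the absolutely convergent integral \eqref{E:contour}.
\item[(iii)] $Z=X$ is any non-resonant element of $\grg$. Here $\eta_X(A)$ is the limit of \eqref{E:contour} as $z\to1$. This limit exists, and it equals \eqref{E:eta} if $\|X\|_N<1$.
\end{enumerate}
For every $X\in\grg$, resonant or not, $\ind_{e^{-X}}(D,A)$ is the limit of the right hand side of \eqref{E:main} at $Z=zX$, as $z\to1$ through non-real values.
\end{Theorem}

\begin{proof}
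We first fix $X\in\grg$ and prove \eqref{E:main} for $Z=sX$ with $s$ small and real. This is the deformation argument of \cite{gil,bm}, applied to Theorem~\ref{T:LM}(d).

On the geodesic collar write $g=du^2+g_u$. Choose an invariant metric $g'$ on $M$ which equals $du^2+g|_{TN}$ near $N$. Then $g'=g(b\,\cdot,b\,\cdot)$ for a positive symmetric invariant endomorphism $b$ of $TM$, and $b=1$ along $N$. The formula $c'(v)=c_M(bv)$ defines an invariant Clifford action for $g'$.

Choose an invariant Clifford connection for $c'$, and trivialize $\E$ near $N$ by its parallel transport in the normal direction. In this trivialization $c'$, the Hermitian metric, the grading and the $G$-action are independent of $u$. So the pull-back of $\n^{\E,0}$ is also a Clifford connection near $N$. Gluing the two connections by an invariant cut-off function gives a Dirac bundle of product type with boundary operator $A$. Let $D'$ be its Dirac operator and $\alpha'$ its characteristic form.

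The operators $(1-\lambda)D'+\lambda D$, $0\le\lambda\le1$, are invariant and elliptic, and they have the same principal symbol along $N$. With the fixed boundary condition they form a continuous Fredholm family. Hence $D$ and $D'$ have the same equivariant index, as in \cite[\S5]{bm}.

Use $b$ to identify $(TM,g',c')$ with $(TM,g,c_M)$. Linear interpolation of the connections extends $\tilde\alpha(sX)$, for small $s$, to an equivariantly closed form on $[0,1]\times M$. Stokes' theorem gives
\[
	\int_M\alpha(sX)-\int_M\alpha'(sX)\ =\ \int_NT\alpha(sX).
\]
Theorem~\ref{T:LM}(d) for $D'$ now yields \eqref{E:main} for $Z=sX$.

We turn to large $Z$. The function
\begin{equation}\label{E:Xi}
	\Xi(Z):=2(2\pi i)^{-n/2}\Big[\int_M\alpha(Z)-\int_NT\alpha(Z)\Big]-2\ind_{e^{-Z}}(D,A)-h_{e^{-Z}}(A)
\end{equation}
is holomorphic on the non-resonant set, and $\eta_Z(A)$ is holomorphic on $\mathcal T$ by Theorem~\ref{T:tube}. The two functions agree near $0$ on every line through the origin of $\grg$. They therefore have the same Taylor series, and agree near $0$ in $\grg_\CC$.

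The set in (i) is open and convex, contains $0$, and lies in the domains of both functions. This proves (i). By Theorem~\ref{T:contour}, $\eta_{zX}(A)-\Xi(zX)$ is holomorphic on each half-plane $\pm\Im z>0$. It vanishes for small $z$, which proves (ii). Letting $z\to1$ in (ii) gives (iii) and the last assertion.
\end{proof}

\begin{Remark}\label{R:embedded}
Suppose that $M$ is embedded isometrically and equivariantly in an orthogonal representation of $G$. Let $|X|$ be the operator norm of $X$ there, so that $|\n X_M|\le|X|$. For a constant speed loop $\gamma$ with mean value $\bar\gamma$, Wirtinger's inequality gives
\[
	\Big|\oint_\gamma\vt_X\Big|\ =\ \Big|\int_0^1\langle X(\gamma-\bar\gamma),\dot\gamma\rangle\,ds\Big|\ \le\ \frac{|X|}{2\pi}\,\ell(\gamma)^2.
\]
Hence case (i) applies whenever $|X|<2\pi$, whatever the shape of $M$ and the choice of Dirac bundle.
\end{Remark}

\section{Optimality of the range of convergence}\label{S:examples}

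In this section we compute $\kappa$ on the flat tori $\mathbb T^m=\RR^m/\ZZ^m$ for $m=1,3$. The group $G=\mathbb T^m$ acts by translations, and trivially on the fiber of a trivial bundle $E$. We write $X_N=\sum a_j\p_j$. A loop in the class $k\in\ZZ^m$ has length at least $|k|$, and $\vt_X$ integrates over it to $a\cdot k$. Since $\sum|k_j|\le|k|^2$, we find
\[
	\|X\|_{\mathbb T^m}\ =\ \max_j|a_j|.
\]

\subsection{The circle}\label{SS:circle}
Let $m=1$, $E=\CC$ and $A=-i\p_x$. On the Fourier mode $e^{ipx}$ put $\zeta=ip-a/4t$. Then $Q_{X/t}=-i\zeta$ and $H_{X/t}=-\zeta^2$. Poisson summation gives
\[
	\kappa(t,X)\ =\ \frac i{4\pi t^2}\sum_{k\in\ZZ}k\,e^{k(a-k)/4t}.
\]
If $|a|\ge1$, the largest exponent among the non-zero terms is non-negative, and it occurs only for $k$ of the same sign as $a$. So the integral diverges at $t=0$. Thus \eqref{E:eta} converges if and only if $\|X\|_N<1$.

For $|a|<1$, we pair $k$ with $-k$ and integrate term by term to obtain
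\[
	\eta_X(A)\ =\ \frac i{\pi a}-i\cot\pi a.
\]
Formulas of this kind for spheres are known, cf.\ \cite[\S1.3]{goe2}. The poles are exactly the periods, so Theorem~\ref{T:singular}(ii) is sharp. Viewing the circle as the boundary of a disc, we see that the constant $2\pi$ in Remark~\ref{R:embedded} is sharp as well.

\subsection{Divergence without a singularity}
Let $m=3$ and $E=\CC^2\otimes\CC^2$. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and put
\[
	c(v)=i\sum_jv_j\,\sigma_j\otimes1,\qquad\beta(v)=i\sum_jv_j\,1\otimes\sigma_j.
\]
Take $M=\mathbb T^3\times[0,1]$ with the flat product Dirac bundle $E\oplus E$. Let $A$ be the admissible boundary operator defined by the connection $d+\beta$ on $\mathbb T^3\times\{0\}$ and by the trivial connection on $\mathbb T^3\times\{1\}$.

\begin{Proposition}\label{P:torus}
In this example every $Z\in\grg_\CC$ is non-resonant, and $\eta_Z(A)$ extends to an entire function. Nevertheless the integral \eqref{E:eta} diverges for almost every $X\in\grg$ with $\|X\|_N>1$, and for every such $X$ with $|a|\le\pi$.
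\end{Proposition}

\begin{proof}
Since $\n Z_M=0$, every $Z$ is non-resonant, and \eqref{E:Xi} is the required extension.

The component $\mathbb T^3\times\{1\}$ contributes nothing to $\kappa$, because $\tr c(v)=0$. On the other component put $\Phi=\sum c(e_j)\beta(e_j)=-\sum\sigma_j\otimes\sigma_j$, so that $\Phi^2=3+2\Phi$. On the mode $e^{ip\cdot x}$, with $\zeta=ip-a/4t$, we have
\[
	Q_{X/t}=c(\zeta)+\Phi,\qquad -tH_{X/t}=t\,\zeta\cdot\zeta+\beta(2t\zeta+a)-t\Phi^2.
\]
Apply Poisson summation, and in the $k$-th term shift the contour to $\zeta=i\xi/\sqrt t-k/2t$ with $\xi\in\RR^3$. The result is
\begin{equation}\label{E:poisson}
	\kappa(t,X)\ =\ \frac1{8\pi^2t^2}\sum_{k\in\ZZ^3}e^{k\cdot(a-k)/4t}\,I_k(t),
\end{equation}
where
\[
	I_k(t)=\pi^{-3/2}\int_{\RR^3}e^{-|\xi|^2}
	\tr\Big[\Big(c\big(\tfrac{i\xi}{\sqrt t}-\tfrac k{2t}\big)+\Phi\Big)\,
	e^{\beta(a-k+2i\sqrt t\,\xi)-t\Phi^2}\Big]\,d\xi.
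\]
For $t\le1$ we have $|I_k(t)|\le Ct^{-1}e^{C|k|}$.

Expand the exponential in $t\Phi^2$ by Duhamel's formula. The term of order zero has trace zero, because $\beta$ acts on the second tensor factor, while $c(v)$ and $\Phi$ are traceless in the first. The remainder after the linear term contributes $O(t)$. Since $c(k)$ commutes with $\beta$, the linear term gives
\[
	\lim_{t\to0}I_k(t)\ =\ \frac12\tr\big[c(k)\,\Phi^2e^{\beta(a-k)}\big]
	\ =\ 4\,k\cdot(a-k)\,\frac{\sin|a-k|}{|a-k|}.
\]

Suppose that $\max|a_j|>1$. Then $L:=\max_kk\cdot(a-k)$ is positive, and by \eqref{E:poisson}
\[
	\lim_{t\to0}\ t^2e^{-L/4t}\kappa(t,X)\ =\ \frac L{2\pi^2}\sum_{k\cdot(a-k)=L}\frac{\sin|a-k|}{|a-k|}.
\]
The integral \eqref{E:eta} diverges whenever this sum is non-zero. Outside a countable union of planes and spheres, the sum consists of a single non-zero term. If $|a|\le\pi$, all its terms are positive, since $|a-k|^2=|a|^2-|k|^2-2L<\pi^2$.
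\end{proof}

\subsection{Higher dimensions}
Multiply either example by $Y=(\CC P^1)^q$, with the trivial action. Let $D_Y$ be the Dolbeault--Dirac operator of $Y$, which has index one, and let $\varepsilon$ be its grading operator. For the boundary operator $A\otimes\varepsilon+1\otimes D_Y$, the operators $Q_W$ and $H_W$ become $Q_W\otimes\varepsilon+1\otimes D_Y$ and $H_W+D_Y^2$. By the McKean--Singer formula $\kappa$ is unchanged. So are $\|X\|_N$ and the set of non-resonant elements. Hence the constant $1$ in Theorem~\ref{T:tube} is optimal for every even $n\ge2$, and Proposition~\ref{P:torus} has an analogue for every even $n\ge4$.

\appendix

\section{A parametrix for small Killing fields}

Here we prove Proposition~\ref{P:expansion}. We adapt the classical heat parametrix \cite[Ch.~2]{bgv}, replacing geodesics by magnetic geodesics and treating $X$ as an additional variable. Fix a Euclidean norm on $\grg$. All objects below depend smoothly on the base point $y\in N$, and all estimates are uniform in $y$.

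\subsection{The phase}
For $v\in T_yN$ and $X\in\grg$ let $\gamma=\gamma_{v,X}$ be the solution of
\[
	\n_{\dot\gamma}\dot\gamma=\n_{\dot\gamma}X_N,\qquad\gamma(0)=y,\quad\dot\gamma(0)=v.
\]
This is the Euler--Lagrange equation of the action $\frac14\int_0^1\big(|\dot\gamma|^2-\vt_X(\dot\gamma)\big)\,ds$. Its solutions have constant speed, and $\gamma_{\lambda v,\lambda X}(s)=\gamma_{v,X}(\lambda s)$.

For $X=0$ these curves are geodesics. So there are $\delta,\epsilon>0$ such that $(v,X)\mapsto(\gamma_{v,X}(1),X)$ maps $\{|v|<2\delta,\ |X|<2\epsilon\}$ diffeomorphically onto a neighborhood of $\{r\le\delta,\ |X|\le\epsilon\}$ in $N\times\grg$. After shrinking $\epsilon$, we have $\|X\|_N<1$ and $|X_N|\le\Lambda:=\delta/20$ for $|X|\le\epsilon$.

For $x=\gamma_{v,X}(1)$ let $S(x,X)$ be the action of $\gamma_{v,X}$. Put $\sigma=d_xS+\vt_X/4$, and identify it with a vector field. Let $\mathcal N$ be the Euler vector field of $\grg$. The first variation formula gives $\sigma=\dot\gamma(1)/2$ and $\mathcal NS=-\frac14\int_\gamma\vt_X$. Therefore
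\begin{equation}\label{E:eikonal}
	S-\mathcal NS\ =\ |v|^2/4\ =\ |\sigma|^2.
\end{equation}
Both $S$ and $\sigma$ vanish at $x=y$, and $S(x,0)=r(x)^2/4$. By the scaling property of $\gamma_{v,X}$, the vector field $\mathcal R:=2\sigma+\mathcal N$ is the Euler field in the coordinates $(v,X)$.

\subsection{The transport equations}
Let $a(x,X)\in\operatorname{Hom}(E_y,E_x)$ be smooth, and let $W\in\grg$. Evaluate $S$, $\sigma$ and $a$ at $(x,\tau W)$. By \eqref{E:Lich} and \eqref{E:eikonal},
\begin{equation}\label{E:conj}
	(\p_\tau+H_W)\big(\tau^{k-m/2}e^{-S/\tau}a\big)
	=\tau^{k-m/2}e^{-S/\tau}\Big(\frac1\tau\big(\n_{\mathcal R}+\rho+k\big)a+A^2a\Big),
\end{equation}
where $\rho=\operatorname{div}\sigma+U(X)-m/2$.

The coefficient $\rho$ vanishes at $(v,X)=(0,0)$. Hence $(\n_{\mathcal R}+\rho)a_0=0$ is a non-singular linear ordinary differential equation along each ray from the origin. It has a smooth invertible solution with $a_0(y,0)=1$. For $k\ge1$ define, in the coordinates $w=(v,X)$,
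\[
	a_k(w)\ =\ -a_0(w)\int_0^1\lambda^{k-1}\big(a_0^{-1}A^2a_{k-1}\big)(\lambda w)\,d\lambda.
\]
These smooth sections satisfy $(\n_{\mathcal R}+\rho+k)a_k=-A^2a_{k-1}$.

\subsection{The remainder}
Let $|X|\le\epsilon$, $W=X/t$ and $J>m$. Let $\chi$ be a cut-off function equal to $1$ for $r\le\delta/2$ and to $0$ for $r\ge\delta$. For $0<\tau\le t$ set
\[
	K_J(\tau,x)\ =\ \chi(x)\,(4\pi\tau)^{-m/2}e^{-S(x,\tau W)/\tau}\sum_{k=0}^J\tau^ka_k(x,\tau W).
\]
By \eqref{E:conj}, the remainder $R_J:=(\p_\tau+H_W)K_J$ is a sum of two terms. The first is $O(\tau^{J-m/2})\,e^{-S/\tau}$. The second comes from derivatives of $\chi$. It is $O(\tau^{-m/2-1})\,e^{-S/\tau}$ and is supported in $r\ge\delta/2$.

Put $s=\tau/t$. Let $\gamma$ be the path that defines $S(x,sX)$, and let $\ell$ be its length. Since $\gamma$ starts at $y$ and competes in \eqref{E:phi},
\[
	\frac{S(x,sX)}s\ =\ \frac{\ell^2}{4s}-\frac14\int_\gamma\vt_X\ \ge\ \phi(s,x).
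\]
Thus $\omega e^{-S/\tau}\le1$. Where $r\ge\delta/2$ we have $\ell\ge10\Lambda$ and $\phi\le\Lambda\ell$, so
\[
	\frac{S(x,sX)}s-\phi(s,x)\ \ge\ \frac{\ell^2}{4s}-\frac{5\Lambda\ell}4\ \ge\ \frac{\ell^2}{8s}.
\]
There $\omega e^{-S/\tau}\le e^{-\delta^2/32\tau}$. Altogether,
\begin{equation}\label{E:remainder}
	|\omega R_J(\tau,x)|\ \le\ C\tau^{J-m/2},\qquad0<\tau\le t.
\end{equation}

Let $K(\tau,x)$ be the kernel of $e^{-\tau H_W}$ at $(x,y)$. For fixed $W$ we have $S(x,\tau W)/\tau=r^2/4\tau+O(r)$, so $K_J$ tends to the delta section at $y$ as $\tau\to0$. By Duhamel's formula,
\[
	K(\tau)-K_J(\tau)\ =\ -\int_0^\tau e^{-(\tau-\tau')H_W}R_J(\tau')\,d\tau'.
\]
Lemma~\ref{L:energy} and \eqref{E:remainder} give $\|\omega(K-K_J)(\tau)\|_{L^2}\le Ct^{J+1-m/2}$. Using \eqref{E:interior}, \eqref{E:omega} and \eqref{E:remainder}, we conclude that
\[
	|Q_W(K-K_J)(t,y)|\ \le\ Ct^{J-m}.
\]

\subsection{Proof of Proposition~\ref{P:expansion}}
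We have $e^{S/\tau}Q_We^{-S/\tau}=A-c(\sigma)/\tau$, and $S$ and $\sigma$ vanish at $x=y$. Hence
\[
	Q_WK_J(t,y)\ =\ (4\pi t)^{-m/2}\sum_{k=0}^Jt^k\,(Aa_k)(y,X).
\]
Integrate over $y$ and divide by $\sqrt{\pi t}$. Since $J$ is arbitrary and $m+1=n$ is even, we obtain an expansion $\kappa(t,X)\sim\sum_{k\ge-n/2}\kappa_k(X)t^k$ in integer powers of $t$, uniformly for $|X|\le\epsilon$. After shrinking $\epsilon$ once more, Theorem~\ref{T:LM}(a) says that $\int_0^1\kappa(t,X)\,dt$ converges for these $X$. Therefore $\kappa_k(X)=0$ for all $k<0$. \hfill$\square$

\end{document}
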